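\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{dfn}{Definition}
\newtheorem{fact}{Fact}
\newtheorem{prop}[fact]{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mcl}[1]{\mathcal{#1}}
\newcommand{\pow}[2]{#1^{\square #2}}
\newcommand{\arr}[1]{\xrightarrow{#1}}

\begin{document}

\title{Sidon colorings and monochromatic odd cycles\\ in Cartesian powers of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A vertex coloring of a high Cartesian power of a graph must contain
monochromatic subgraphs that can be avoided in the graph itself.
Alm\'asi, Axenovich and Sagdeev \cite{aas26} proved that if every $r$-coloring
of $G$ has a monochromatic odd cycle of length at most $2\ell+1$, then each odd
cycle of length at least $2\ell+5$ is unavoidable in $r$-colorings of some power
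of $G$. They asked whether the length $2\ell+3$, which their theorem skips, can
be avoided in all powers.

We answer this question for all values of the parameters: a graph of this kind
exists if and only if $r\ge2$. The colorings assign to a vertex the sum of its
coordinates in a cyclic group. They confine the relevant odd cycles to a Sidon
set, where a cut-and-paste identity prevents a cycle from passing between two
parallel copies of the graph. As an application, we determine for every $r\ge2$
which sets occur as the set of unavoidable odd cycle lengths in the powers of a
graph. We end with an obstacle to enlarging the examples.

\bigbreak\noindent{\bf Keywords:}
vertex-Ramsey theory, Cartesian product, odd cycles, Sidon sets.
\end{abstract}

\section{Introduction}
A basic question about a graph product is how it affects colorings. For the
Cartesian product and proper colorings the answer is classical. Sabidussi
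\cite{sab57} showed that every power $\pow Gn$ has the same chromatic number as
$G$, because one can add the colors of the coordinates modulo $\chi(G)$. Thus a
monochromatic edge that can be avoided in $G$ can be avoided in all of its
powers. Other parameters are less stable. The independence ratio, for example,
can decrease in the powers, and its limit was studied in \cite{hhp95}.

Alm\'asi, Axenovich and Sagdeev \cite{aas26} recently studied which larger
monochromatic subgraphs become unavoidable in $\pow Gn$. Odd cycles enter when
$\chi(G)>2r$, where $r$ is the number of colors, since then some color class of
$G$ is not bipartite. Suppose more specifically that every $r$-coloring of $G$
has a monochromatic odd cycle of length at most $2\ell+1$. Theorem~1.2 of
\cite{aas26} says that for every $s\ge\ell+2$ there is a power of $G$ in which
every $r$-coloring has a monochromatic cycle of length exactly $2s+1$. The case
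$s=\ell+1$ was left open. Question~8.3 of \cite{aas26} asks, for given $r$ and
$\ell$, whether some graph satisfies the hypothesis while all of its powers can
be $r$-colored without a monochromatic cycle of length $2\ell+3$.

In this paper we show that the answer is yes for all $r\ge2$ and $\ell\ge1$, and
no for $r=1$. The range in the theorem of \cite{aas26} is therefore best possible
whenever there are at least two colors. Our graphs satisfy a stronger hypothesis
than the question requires, as they force a cycle of length exactly $2\ell+1$.
For instance, there is a graph whose powers force, with two colors, monochromatic
cycles of lengths $3,7,9,11,\dots$, but never one of length $5$.

The proof has two parts. The first reduces the problem to cycles of a single
shape. We build $G$ from cycles of length $2\ell+1$, glued so sparsely that no
other short cycles appear. A cycle of length $2\ell+3$ in $\pow Gn$ must then
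follow one of the glued cycles for a while, step into a parallel copy of $G$,
finish the cycle there, and step back. This part uses standard methods. Sparse
hypergraphs that are hard to color were constructed by Erd\H{o}s and Hajnal
\cite{eh66}, and Ne\v{s}et\v{r}il and R\"odl \cite{nr76} obtained vertex-Ramsey
graphs by placing a copy of a given graph on each hyperedge. We need a version in
which the hypergraph maps to a prescribed finite structure, as in the work of
Feder and Vardi \cite{fv98}.

The second part is a coloring that excludes this shape. The difficulty is that
each copy of $G$ in the power necessarily contains a monochromatic cycle of
length $2\ell+1$, so these cycles cannot be removed. We keep Sabidussi's sum of
coordinates, and merge its values into $r$ colors in such a way that all the
forced cycles take their values in the set $\{0,1,3\}$. The differences of this
set are distinct, so one edge in this color class determines the sum of the
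coordinates that stay fixed along it. A step into a parallel copy changes that
sum, which gives a contradiction. Sets with distinct differences, known as Sidon
sets \cite{et41}, are a familiar way to exclude $4$-cycles. For two colors we
also use that the translates of $\{0,1,3\}$ modulo $7$ are the lines of the Fano
plane \cite{sin38}.

Section~\ref{sec.sparse} constructs the sparse graphs and
Section~\ref{sec.sidon} develops the colorings. The main theorem and the
classification of unavoidable odd lengths are in Section~\ref{sec.app}. The
theorem of \cite{aas26} is used only for the classification.

\section{Preliminaries and notation}
\paragraph{Sidon templates}
A subset $A$ of an abelian group is a {\em Sidon set} if, for $a,b,a',b'\in A$,
the relation $a-b=a'-b'\ne0$ implies $a=a'$. Both our graphs and our colorings
are obtained from the following finite object.

\begin{dfn}\label{dfn.template}
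	An $r$-template consists of a finite abelian group $\Gamma$, a family
	$\mcl T$ of three-element subsets of\/ $\Gamma$ that is closed under
	translation, and a partition $\Gamma=A_1\cup\dots\cup A_r$, with the
	following properties.
	\begin{enumerate}
		\item\label{t.ramsey} In every $r$-coloring of\/ $\Gamma$, some member of
			$\mcl T$ is monochromatic.
		\item\label{t.sidon} $A_1$ is a Sidon set.
		\item\label{t.free} None of $A_2,\dots,A_r$ contains a member of $\mcl T$.
	\end{enumerate}
\end{dfn}

\paragraph{Graphs and Cartesian powers}
Graphs are finite and simple. We write $[n]=\{1,\dots,n\}$, and $C_m$ for the
cycle of length $m$. The power $\pow Gn$ has vertex set $V(G)^n$. Two vertices
$x,y$ are adjacent if they differ in exactly one coordinate $i$ and $x_iy_i$ is
an edge of $G$. We call $i$ the {\em direction} of the edge $xy$. Given a closed
walk in $\pow Gn$, its edges of direction $i$, taken in order, trace a closed
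walk in $G$. This is its {\em $i$-th projection}.

\begin{fact}\label{fact.odd}
	If $G$ has no odd cycle of length less than $m$, then neither does $\pow Gn$.
\end{fact}
Indeed, an odd cycle in $\pow Gn$ has a projection of odd length, and the edges
of a closed walk of odd length contain an odd cycle.

\paragraph{Vertex-Ramsey notation}
An $r$-coloring is an arbitrary map into $[r]$ and need not be proper. For a
family $\mcl F$ of graphs, $G\arr r\mcl F$ means that in every $r$-coloring of
$V(G)$ some color class contains a member of $\mcl F$ as a subgraph, not
necessarily induced. For a single graph $F$ we write $G\arr rF$. The result of
Alm\'asi, Axenovich and Sagdeev is as follows.

\begin{thm}[{\cite[Theorem 1.2]{aas26}}]\label{thm.aas}
	Let $r,\ell$ be positive integers and let $G$ be a graph with
	$G\arr r\{C_3,C_5,\dots,C_{2\ell+1}\}$. For every $s\ge\ell+2$ there is an
	$n$ such that $\pow Gn\arr rC_{2s+1}$.
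\end{thm}

\paragraph{Families of tuples}
Let $\mcl E$ be a family of ordered $m$-tuples, each consisting of distinct
elements of a set $V$. Its {\em incidence graph} is the bipartite graph with
sides $V$ and $\mcl E$ in which each tuple is joined to its entries. Given a map
$\phi:V\to\Gamma$, the tuple $(v_1,\dots,v_m)$ {\em lies over} the word
$(\phi(v_1),\dots,\phi(v_m))$.

\section{Sparse Ramsey graphs over a family of triples}\label{sec.sparse}
We begin with a partite form of the theorem of Erd\H{o}s and Hajnal. The argument
is the usual random choice followed by deletion \cite{eh66,fv98}, and we include
it to have exactly the statement we need.

\begin{lemma}\label{lemma.tuples}
	Let $r\ge1$, $m\ge3$ and $g\ge2$ be integers. Let\/ $\Gamma$ be a finite set
	and let $\mcl W\subseteq\Gamma^m$ be such that in every $r$-coloring of\/
	$\Gamma$ some word of $\mcl W$ is monochromatic. Then there are a finite set
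	$V$, a map $\phi:V\to\Gamma$, and a family $\mcl E$ of $m$-tuples of distinct
	elements of $V$, such that
	\begin{enumerate}
		\item every tuple of $\mcl E$ lies over a word of $\mcl W$;
		\item the incidence graph of $\mcl E$ has no cycle of length at most $2g$;
		\item in every $r$-coloring of $V$, some tuple of $\mcl E$ is
			monochromatic.
	\end{enumerate}
\end{lemma}
\begin{proof}
	Put $q=|\Gamma|$ and $\epsilon=1/(2g)$, and let $N$ tend to infinity with all
	other parameters fixed. Let $V=\Gamma\times[N]$, with $\phi$ the first
	coordinate. Select each $m$-tuple of distinct elements that lies over a word
	of $\mcl W$ independently with probability $p=N^{1-m+\epsilon}$.

	A cycle of length $2t$ in the incidence graph consists of $t$ distinct
	elements and $t$ distinct tuples, each containing two prescribed elements. At
	most $m^2(qN)^{m-2}$ tuples contain two given elements. Hence the expected
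	number of cycles of length at most $2g$ is at most
	\[\sum_{t=2}^g(qN)^t\bigl(m^2(qN)^{m-2}p\bigr)^t
		=\sum_{t=2}^g\bigl(m^2q^{m-1}N^\epsilon\bigr)^t=O(\sqrt N).\]
	By Markov's inequality there are fewer than $N$ such cycles with probability
	$1-o(1)$.

	Call $U\subseteq V$ {\em large} if $|U\cap\phi^{-1}(a)|\ge N/r$ for every
	$a\in\Gamma$. Fix a large set $U$ and a word $w\in\mcl W$. Once $N\ge2rm$, the
	number of tuples of distinct elements of $U$ lying over $w$ is at least
	$(N/r-m)^m\ge(N/2r)^m$. The number of these that are selected is binomial, with
	mean at least $\mu=N^{1+\epsilon}/(2r)^m$. By the Chernoff bound it is less than
	$\mu/2$ with probability at most $e^{-\mu/8}$. There are at most $2^{qN}q^m$
	pairs $(U,w)$, and $2^{qN}q^me^{-\mu/8}=o(1)$. So with probability $1-o(1)$,
	for every such pair, at least $\mu/2>N$ selected tuples lie over $w$ and have
	all their entries in $U$.

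	Fix an outcome with both properties. Delete one tuple from each cycle of
	length at most $2g$, and let $\mcl E$ be the family that remains. The first
	two assertions hold by construction.

	For the third, take an $r$-coloring of $V$. Give each $a\in\Gamma$ a most
	frequent color of $\phi^{-1}(a)$, and let $U$ be the set of all $v\in V$ that
	have the same color as $\phi(v)$. Then $U$ is large. By hypothesis some
	$w\in\mcl W$ is monochromatic. Since fewer than $N$ tuples were deleted, some
	tuple of $\mcl E$ lies over $w$ and has all its entries in $U$. This tuple is
	monochromatic.
\end{proof}

We now place an odd cycle on each tuple.

\begin{cor}\label{cor.graph}
	Let $m\ge3$ be odd. Let $\mcl T$ be a family of three-element subsets of a
	finite set\/ $\Gamma$, such that in every $r$-coloring of\/ $\Gamma$ some member
	of $\mcl T$ is monochromatic. Then there are a graph $G$ and a map
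	$\phi:V(G)\to\Gamma$ with the following properties.
	\begin{enumerate}
		\item\label{g.ramsey} $G\arr rC_m$.
		\item\label{g.proper} $\phi(u)\ne\phi(v)$ for every edge $uv$ of $G$.
		\item\label{g.short} Every cycle of $G$ of length at most $m+2$ has length
			exactly $m$.
		\item\label{g.triple} For every cycle $D$ of length $m$ there is a
			$T\in\mcl T$ such that the pairs $\{\phi(u),\phi(v)\}$, for $uv$ an edge
			of $D$, are exactly the three two-element subsets of $T$.
	\end{enumerate}
\end{cor}
\begin{proof}
	For each $T\in\mcl T$, fix an ordering $a,b,c$ of its elements and form the
	word
	\[w_T=(a,b,a,b,\dots,a,b,c)\]
	of length $m$. Apply Lemma~\ref{lemma.tuples} to these words with $g=m+2$. Let
	$G$ be the graph on $V$ that is the union of the cycles $v_1v_2\dots v_mv_1$
	over all $(v_1,\dots,v_m)\in\mcl E$. Call these cycles {\em basic}.

	A monochromatic tuple gives a monochromatic basic cycle, which proves
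	(\ref{g.ramsey}). The pairs of cyclically consecutive letters of $w_T$ are
	$\{a,b\}$, $\{b,c\}$ and $\{c,a\}$. This proves (\ref{g.proper}), and also
	(\ref{g.triple}) for basic cycles. It remains to show that every cycle $D$ of
	length at most $g$ is basic.

	The incidence graph has no $4$-cycle, so each edge of $G$ comes from exactly
	one tuple. If all edges of $D$ come from the same tuple, then $D$ is the basic
	cycle of that tuple. Otherwise, cut $D$ into maximal paths whose edges come
	from a single tuple. There are $t$ such paths, with $2\le t\le g$. Say that
	the $k$-th runs from $u_k$ to $u_{k+1}$ and comes from the tuple $e_k$, with
	indices modulo $t$. Then $u_k\ne u_{k+1}$ and $e_k\ne e_{k+1}$ for every $k$.
	Thus
	\[u_1,e_1,u_2,e_2,\dots,u_t,e_t,u_1\]
	is a closed walk in the incidence graph that never immediately reverses a
	step. A forest has no such walk, so its edges contain a cycle of length at most
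	$2t\le2g$. This is a contradiction.
\end{proof}

\section{Properties of Sidon colorings}\label{sec.sidon}
\paragraph{Templates exist}
With three or more colors, the pigeonhole principle supplies a template. With
two colors we use the Fano plane.

\begin{lemma}\label{lemma.template}
	For every $r\ge2$ there is an $r$-template.
\end{lemma}
\begin{proof}
	We always take $\Gamma=\Z_q$ for some $q\ge7$, and $A_1=\{0,1,3\}$. The six
	differences of distinct elements of $A_1$ are $\pm1,\pm2,\pm3$. They are
	distinct modulo $q$, so $A_1$ is a Sidon set.

	For $r\ge3$, let $q=2r+1$ and let $\mcl T$ be the family of all three-element
	subsets. Every $r$-coloring has a class with at least three elements. Split the
	$2r-2$ elements outside $A_1$ into pairs $A_2,\dots,A_r$. These are too small
	to contain a member of $\mcl T$.

	For $r=2$, let $q=7$, let $\mcl T$ consist of the seven translates of $A_1$,
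	and let $A_2=\{2,4,5,6\}$. Call the members of $\mcl T$ {\em lines}. Every
	nonzero residue is a difference of two elements of $A_1$ in exactly one way.
	Hence any two points lie on exactly one line, and any two lines meet. In
	particular, every line meets $A_1$, so $A_2$ contains no line.

	Finally, suppose that some $2$-coloring of $\Z_7$ has no monochromatic line.
	Choose a set $S$ of four points of the same color, say red. No three of them
	are collinear, so the six pairs in $S$ determine six different lines. Each
	point lies on exactly three lines, so these six are all the lines that meet
	$S$. The seventh line is disjoint from $S$ and contains a red point $z$. Any
	other line through $z$ contains two points of $S$, and is therefore entirely
	red. This is a contradiction.
\end{proof}

\paragraph{A cut-and-paste property}
Fix an $r$-template, a graph $G$, and a map $\phi:V(G)\to\Gamma$. For
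$x\in V(G)^n$ put
\[\sigma(x)=\phi(x_1)+\dots+\phi(x_n).\]
The {\em Sidon coloring} of $\pow Gn$ gives $x$ the color $t$ for which
$\sigma(x)\in A_t$.

Suppose that two coordinates $i\ne j$ have been chosen and that all the others
are fixed. We write $\langle y,u\rangle$ for the vertex with $y$ in coordinate
$i$ and $u$ in coordinate $j$. Exchanging the $j$-th coordinates of two such
vertices preserves the sum of their $\sigma$-values. Equivalently,
\begin{equation}\label{eq.cut}
	\sigma\langle y,u\rangle-\sigma\langle z,u\rangle=\phi(y)-\phi(z)
	=\sigma\langle y,v\rangle-\sigma\langle z,v\rangle.
\end{equation}
The next lemma shows that if a whole triple of $\mcl T$ has one color in some
copy of $G$, then at most one of its elements keeps that color in a neighboring
copy.

\begin{lemma}[Cut-and-paste lemma]\label{lemma.cut}
	Let $T\in\mcl T$ and $t\in[r]$, and let $u,v\in V(G)$ satisfy
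	$\phi(u)\ne\phi(v)$. Suppose that for each $a\in T$ there is a vertex $y_a$
	with $\phi(y_a)=a$ such that $\langle y_a,u\rangle$ has color $t$. If $\phi(y)$
	and $\phi(z)$ are distinct elements of $T$, then $\langle y,v\rangle$ and
	$\langle z,v\rangle$ do not both have color $t$.
\end{lemma}
\begin{proof}
	There is an $s\in\Gamma$ such that $\sigma\langle w,u\rangle=s+\phi(w)$ for all
	$w\in V(G)$. The hypothesis says that $s+T\subseteq A_t$. Since
	$s+T\in\mcl T$, property~(\ref{t.free}) of the template gives $t=1$. In
	particular, $\sigma\langle y,u\rangle$ and $\sigma\langle z,u\rangle$ belong to
	$A_1$.

	Suppose that $\sigma\langle y,v\rangle$ and $\sigma\langle z,v\rangle$ belong to
	$A_1$ as well. Then (\ref{eq.cut}) gives two representations of the nonzero
	element $\phi(y)-\phi(z)$ as a difference of elements of $A_1$. As $A_1$ is a
	Sidon set, $\sigma\langle y,u\rangle=\sigma\langle y,v\rangle$. This means that
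	$\phi(u)=\phi(v)$, contrary to assumption.
\end{proof}

\paragraph{Short odd cycles in a power}
To use the last lemma, we show that a cycle of the length we wish to avoid lies
in two neighboring copies of $G$.

\begin{lemma}\label{lemma.shape}
	Let $m\ge3$ be odd, and suppose that every cycle of $G$ of length at most
	$m+2$ has length $m$. Let $Z$ be a cycle of length $m+2$ in $\pow Gn$. Then
	there are coordinates $i\ne j$, an edge $uv$ of $G$, and a cycle $D$ of length
	$m$ in $G$, such that the following hold.
	\begin{enumerate}
		\item The coordinates other than $i$ and $j$ are constant on $Z$.
		\item $Z$ consists of two edges of direction $j$ and two paths $P_u$ and
			$P_v$. Each path has at least one edge, and all its edges have direction
			$i$. Coordinate $j$ equals $u$ on $P_u$ and $v$ on $P_v$.
		\item The $i$-th projection of $Z$ traverses each edge of $D$ exactly once
			and uses no other edge.
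	\end{enumerate}
\end{lemma}
\begin{proof}
	Let $t_k$ be the number of edges of $Z$ of direction $k$. Since
	$\sum_kt_k=m+2$ is odd, some $t_i$ is odd. The $i$-th projection contains an odd
	cycle, so $t_i\ge m$.

	If $t_i=m+2$, then all other coordinates are constant on $Z$, and $Z$ projects
	injectively to a cycle of length $m+2$ in $G$. This is excluded, so $t_i=m$.
	The $i$-th projection now has $m$ steps and contains an odd cycle $D$, whose
	length must be $m$. It therefore uses each edge of $D$ once and nothing else.

	No projection has length one, so the two remaining edges of $Z$ have the same
	direction $j$. The $j$-th projection goes along an edge $uv$ and back. These
	two edges are not consecutive on $Z$, since otherwise $Z$ would return to a
	vertex after two steps. Deleting them leaves the two paths in the statement.
\end{proof}

\section{An application to unavoidable odd cycles}\label{sec.app}
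We now combine the graphs of Section~\ref{sec.sparse} with the colorings of
Section~\ref{sec.sidon}.

\begin{thm}\label{thm.main}
	For all integers $r\ge2$ and $\ell\ge1$ there is a graph $G$ of girth
	$2\ell+1$ such that $G\arr rC_{2\ell+1}$ and, for every $n\ge1$, the graph
	$\pow Gn$ has an $r$-coloring with no monochromatic $C_{2\ell+3}$.
\end{thm}
\begin{proof}
	Put $m=2\ell+1$. Take an $r$-template from Lemma~\ref{lemma.template}, and let
	$G$ and $\phi$ be given by Corollary~\ref{cor.graph} for its family $\mcl T$.
	Then $G\arr rC_m$, and $G$ has girth $m$.

	Give $\pow Gn$ the Sidon coloring, and suppose that all vertices of a cycle
	$Z$ of length $m+2$ have color $t$. Let $i$, $j$, $uv$, $D$, $P_u$ and $P_v$ be
	as in Lemma~\ref{lemma.shape}. Let $T\in\mcl T$ be the triple associated with
	$D$ in Corollary~\ref{cor.graph}(\ref{g.triple}).

	If an edge of $Z$ of direction $i$ projects to the edge $yz$ of $D$, call
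	$\{\phi(y),\phi(z)\}$ its {\em type}. The types that occur are exactly the three
	two-element subsets of $T$. So one of the two paths has edges of at least two
	types, and by symmetry we may assume that it is $P_u$. Two different types
	cover $T$. Hence for every $a\in T$ the path $P_u$ has a vertex
	$\langle y_a,u\rangle$ with $\phi(y_a)=a$, and this vertex has color $t$.

	The path $P_v$ has at least one edge. Its ends $\langle y,v\rangle$ and
	$\langle z,v\rangle$ both have color $t$, and $\phi(y),\phi(z)$ are distinct
	elements of $T$. Also $\phi(u)\ne\phi(v)$, by
	Corollary~\ref{cor.graph}(\ref{g.proper}). This contradicts
	Lemma~\ref{lemma.cut}.
\end{proof}

This gives the answer to Question~8.3 of \cite{aas26}.

\begin{cor}\label{cor.answer}
	Let $r,\ell$ be positive integers. A graph $G$ with
	$G\arr r\{C_3,C_5,\dots,C_{2\ell+1}\}$, such that $\pow Gn\arr rC_{2\ell+3}$
	holds for no $n$, exists if and only if $r\ge2$.
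\end{cor}
\begin{proof}
	For $r\ge2$, use Theorem~\ref{thm.main}. For $r=1$, the hypothesis says that
	$G$ contains an odd cycle of length at most $2\ell+1$. Fix an edge $uv$ of $G$.
	Given a cycle in $\pow Gn$, append the coordinate $u$ to all its vertices, and
	replace one edge $(x,u)(y,u)$ by the path $(x,u),(x,v),(y,v),(y,u)$. The result
	is a cycle in $\pow G{(n+1)}$ that is longer by two. Repeating this step, we
	find $C_{2\ell+3}$ in a power of $G$.
\end{proof}

We can also describe all the possible behaviors of odd cycles. Let
\[S_r(G)=\{s\ge1:\ \pow Gn\arr rC_{2s+1}\text{ for some }n\}.\]

\begin{cor}\label{cor.spectrum}
	Fix $r\ge2$. The sets of the form $S_r(G)$ are exactly the empty set and the
	sets
	\[\{s:s\ge\ell\}\qquad\text{and}\qquad\{\ell\}\cup\{s:s\ge\ell+2\},
		\qquad\text{for }\ell\ge1.\]
\end{cor}
\begin{proof}
	Suppose that $S_r(G)$ has least element $\ell$, and choose $n$ with
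	$\pow Gn\arr rC_{2\ell+1}$. A power of $\pow Gn$ is a power of $G$, so
	Theorem~\ref{thm.aas} shows that $S_r(G)$ contains every $s\ge\ell+2$. Thus
	$S_r(G)$ has one of the two displayed forms.

	Conversely, a bipartite graph gives the empty set, by Fact~\ref{fact.odd}. Let
	$G_\ell$ be the graph of Theorem~\ref{thm.main}. The set $S_r(G_\ell)$ contains
	$\ell$ and omits $\ell+1$, and by Fact~\ref{fact.odd} it has no element smaller
	than $\ell$. So it has the second form. The disjoint union of $G_\ell$ and
	$G_{\ell+1}$ has girth $2\ell+1$ and forces both $C_{2\ell+1}$ and
	$C_{2\ell+3}$. Its set therefore has the first form.
\end{proof}

\section{An obstacle to enlarging the examples}
The map $\phi$ is a proper coloring of $G$, so the graphs of
Theorem~\ref{thm.main} have chromatic number at most $\max\{7,2r+1\}$. For
$r\ge3$ this is the smallest possible value, because a graph with
$\chi(G)\le2r$ can be partitioned into $r$ sets that induce bipartite graphs.
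The chromatic number cannot be made arbitrarily large by adding to one of our
examples, even if what is added is a separate component with no short cycles.

\begin{prop}
	Let $m\ge3$, and let $G_0$ be a subgraph of $G$ with $G_0\arr rC_m$. If
	$\chi(G)>r^{|V(G_0)|}$, then $\pow G2\arr rC_{m+2}$.
\end{prop}
\begin{proof}
	Take an $r$-coloring $c$ of $\pow G2$. Each $u\in V(G)$ defines an
	$r$-coloring $y\mapsto c(y,u)$ of $V(G_0)$. There are fewer such colorings
	than $\chi(G)$, so two adjacent vertices $u,v$ define the same one. Let $D$ be
	a cycle of length $m$ in $G_0$ that is monochromatic in it. Then
	$V(D)\times\{u,v\}$ is monochromatic. Rerouting one edge of $D\times\{u\}$
	through $D\times\{v\}$ gives a monochromatic cycle of length $m+2$.
\end{proof}

So if a graph of large chromatic number avoids $C_{2\ell+3}$ in all its powers,
then every subgraph of it that forces $C_{2\ell+1}$ must be large. Our method
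does not produce such graphs for a fixed number of colors. In particular, we do
not know whether, for fixed $r\ge2$ and $\ell$, the stronger hypothesis
$G\arr RC_{2\ell+1}$ with $R$ sufficiently large forces $C_{2\ell+3}$ in
$r$-colorings of some power of $G$.

\end{document}
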